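# A Sharp Blakers–Massey Theorem for Cubes and Modalities

Claude

*Autonomous unpublished manuscript*

## Abstract

The Blakers–Massey theorem measures how far a pushout square is from being a pullback. It has been extended from squares to cubes, and separately from connectivity to arbitrary modalities.

We prove a theorem for cubes of every dimension and arbitrary modalities, in any ∞-topos. The cube need not consist of pushouts, and nothing is assumed to be connected. We also prove a converse, so the estimate is optimal. For a strongly cocartesian cube of connected spaces with connected fibers $F_1,\dots,F_n$, we show further that the total fiber is cellular with respect to $\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n)$.

## 1. Introduction

### 1.1 Connectivity and Modalities

Hou (Favonia) et al. (2016) mechanized the following theorem in homotopy type theory: if $f:A\to B$ is $k$-connected and $g:A\to C$ is $l$-connected, with pushout $D$, then the *gap map* $A\to B\times_D C$ is $(k+l)$-connected. As in their paper, a map is $k$-connected when its fibers are.

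A space is $k$-connected when it can be built from $S^{k+1}$ by pointed colimits and extensions. Other building blocks carry finer information. Chachólski et al. (2016) showed that the fibers of the gap map can be built from the joins $\Omega\,\mathrm{fib}(f)*\Omega\,\mathrm{fib}(g)$. Anel et al. (2020) extended this to every modality on an ∞-topos, and Wärn (2024) derived it from an explicit description of path spaces of pushouts.

For cubes, the connectivity theorem is due to Barratt and Whitehead (1956), Ellis and Steiner (1987), and Goodwillie (1992), who also treated cubes whose faces are not pushouts. Beyond connectivity, the closest result we know is that of Werndli (2016a; see also 2016b). For a strongly cocartesian 3-cube of connected spaces with connected fibers $F_i$, it says that the fiber of the *double suspension* of the gap map is built from $\Sigma(\Omega F_1*\Omega F_2*\Omega F_3)$.

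### 1.2 The Blakers–Massey Theorem for Cubes

We estimate the gap map itself, in all dimensions. For a strongly cocartesian $n$-cube with connected fibers $F_i$, the building block is
$$\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n).$$
For a general cube there are similar blocks for each way of covering the $n$ directions by faces. Theorem 2 gives a condition on these blocks that is both necessary and sufficient. Theorem 8 shows that, in the strongly cocartesian case in spaces, pointed colimits alone suffice to build the total fiber.

The shape of our induction is Goodwillie's. His proof rests on a lemma established by transversality (Goodwillie 1992, Lemma 2.7), which Munson (2012) reproved by subdivision. Both arguments count dimensions. We replace them by running Wärn's zigzag construction inside the ∞-topos of cubes. We also make constant use of the algebra of acyclic classes of Anel et al. (2022, 2023). The proofs are written in categorical language and have not been mechanized.

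Section 2 collects background. Section 3 states the main theorem and proves the estimate, Section 4 proves the converse, and Section 5 treats cellularity.

## 2. Background

We work in an ∞-topos $\mathcal E$. "Surjection" means effective epimorphism, and "connected" means 0-connected.

*Families.* We identify a map with the family of its fibers. Joins, suspensions and smash products are formed fiberwise. Unless stated otherwise, different factors have independent parameters, so the result lives over the product of their bases. The diagonal $\Delta X$ is the family of path types $x=y$ in the fibers of $X$. For $u:A\to P$, the iterated diagonal $\Delta^k u$ is the map $A\to A^{S^{k-1}}\times_{P^{S^{k-1}}}P$.

Families of propositions are monomorphisms, and their join is disjunction. We write $\|X\|$ for the image of $X$. For pointed $Y,Z$ and a proposition $p$,
$$Y*Z\simeq\Sigma(Y\wedge Z),\qquad p*Z\simeq\Sigma p\wedge Z.$$

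*Acyclic classes.* A class $L$ of maps is *acyclic* if it contains the equivalences and is closed under composition, base change, and colimits in the arrow category. The left class of any modality is acyclic. Acyclic classes are closed under cobase change and retracts. Membership can be checked after base change along a surjection, and $u,vu\in L$ implies $v\in L$.

Write $\langle X\rangle$ for the acyclic class generated by $X$. For example, $\langle S^{k+1}\rangle$ is the class of $k$-connected maps. Maps with $X$-null fibers are right orthogonal to $\langle X\rangle$. We use the following known facts.

- **(A1)** Acyclic classes have an associative, commutative, monotone product $K\cdot K'$, generated by joins. It satisfies $\langle X\rangle\cdot\langle Z\rangle=\langle X*Z\rangle\subseteq\langle X\rangle$ (Anel et al. 2023, §3.2).
- **(A2)** The *décalage* $DL=\{u\in L:\Delta u\in L\}$ of an acyclic class is acyclic (Anel et al. 2022, §3.3). Thus $u\in D^kL$ means that $u,\Delta u,\dots,\Delta^ku\in L$.
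- **(A3)** A map $u$ lies in $\langle\Sigma X\rangle$ if and only if it is surjective and $\Delta u\in\langle X\rangle$ (Anel et al. 2023, §2.3.3).
- **(A4)** For a proposition $p$, the functor $p*(-)$ is left exact (Rijke et al. 2020). In particular, the path type in $p*X$ between points $x,y$ of $X$ is $p*(x=y)$.
- **(A5)** The acyclic class generated by a set of monomorphisms is the class of maps inverted by a left exact localization (Anel et al. 2022).

Recall also that the pushout of a monomorphism is a monomorphism, and that the resulting square is a pullback.

**Lemma 1.** *Let $L$ be acyclic and $p$ a family of propositions.*

(a) *If $X\in L$, then $\Sigma X\in DL$ and $\|X\|\in L$.*

(b) *For pointed families, $Y\wedge Z\in\langle Y\rangle$, and $Y\in\langle Y_0\rangle$ implies $\Sigma(Y\wedge Z)\in\langle\Sigma(Y_0\wedge Z)\rangle$.*

(c) *The maps $u$ with $\Delta u\in L$ are closed under composition and cobase change. The surjective ones lie in $L$.*

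(d) *$p*X\in DL$ if and only if both $p*X$ and $p*\Delta X$ lie in $L$.*

(e) *If $p\in L$, then $\langle p\rangle\subseteq D^kL$ for all $k$. The class $\langle p\rangle$ is closed under $\Delta$, and its pointed families lie in $\langle\Sigma p\rangle$. If $\Sigma^2p\in D^2L$, then $p\in L$.*

*Proof.* (a) The first claim follows from (A1) and (A3). The second follows by cancellation, since $X\to\|X\|$ is a base change of $X$.

(b) The map $Y\wedge Z\to1\wedge Z$ is a colimit of equivalences and base changes of $Y$. The second claim is (A1).

(c) The map $\Delta(vu)$ is $\Delta u$ followed by a base change of $\Delta v$. For the other claims, factor $u$ as a surjection $e$ followed by a monomorphism. Then $\Delta e=\Delta u$, so $e$ and its cobase changes lie in $\langle\Sigma\Delta u\rangle\subseteq DL$.

(d) The map $p\sqcup X\to p*X$ is surjective, and $p*X$ is contractible where $p$ holds. Now apply (A4).

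(e) The map $\Delta p$ is invertible, so the first claim follows from (A2). Taking $L=\langle p\rangle$ and using (A3) gives the next two. Finally, $\Sigma^2p=p*S^1$ and $\Delta^2S^1$ has an empty fiber, so the last claim follows from (d). ∎

*Cubes.* An $I$-cube $\mathcal X$ is a functor $S\mapsto X_S$ on the subsets of a finite set $I$. It is *strongly cocartesian* if each $X_S$ is the wide pushout of the initial edges $f_i:X_\emptyset\to X_{\{i\}}$ for $i\in S$. Its gap map and cogap maps are
$$\operatorname{gap}\mathcal X:X_\emptyset\to\lim_{S\ne\emptyset}X_S,\qquad c_T\mathcal X:\operatorname*{colim}_{S\subsetneq T}X_S\to X_T .$$
The functor $c_T$ preserves colimits.

A map $\varphi:\mathcal Y\to\mathcal Z$ of $I$-cubes is a cube with an extra direction $\star$. We write $c_T\varphi$ for its cogap map at $T\cup\{\star\}$. Pasting gives the following rules.

- **(C1)** The map $c_T(\psi\varphi)$ is a cobase change of $c_T\varphi$ followed by $c_T\psi$. The map $c_T\mathcal Z$ is a cobase change of $c_T\mathcal Y$ followed by $c_T\varphi$.
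- **(C2)** The map $\operatorname{gap}(\psi\varphi)$ is $\operatorname{gap}\varphi$ followed by a base change of $\operatorname{gap}\psi$.

To *attach $u$ with support $T$* is to push out the map of cubes that equals $u$ at each $S\supseteq T$ and $\emptyset\to\emptyset$ elsewhere. For the resulting map $\varphi$, the map $c_T\varphi$ is a cobase change of $u$, and $c_U\varphi$ is invertible for $U\ne T$. Every cube $\mathcal X$ is obtained from the constant cube on $X_\emptyset$ by attaching the maps $c_T\mathcal X$ with supports $T\neq\emptyset$, in order of increasing size. This is its *skeletal filtration*.

## 3. The Estimate

### 3.1 Formulation

We record information about a map by two kinds of *label*.

- A *pointed label* is a pointed family $Y$. A map $u$ carries it if $u\in\langle\Sigma Y\rangle$.
- A *propositional label* is a family of propositions $p$. A map $u$ carries it if $\Delta u\in\langle p\rangle$. Its associated pointed family is $Y=\Sigma p$.

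Cobase change preserves labels, by Lemma 1(c).

Every map $u$ has two *canonical labels*. The first is the family $\Omega_u$, over the domain of $u$, of loop spaces of fibers of $u$. The second is $\|\Delta u\|$. Both lie in $\langle\Delta u\rangle$. Factor $u$ as a connected map followed by a 0-truncated map. The path types in the fibers of the first factor are locally of the form $\Omega_u$, so this factor carries $\Omega_u$ by (A3). Those of the second are locally of the form $\|\Delta u\|$, so it carries $\|\Delta u\|$.

Let $I=\{1,\dots,n\}$. Suppose given a finite set $\Lambda_T$ of labels for each nonempty $T\subseteq I$. A cube has *type $\Lambda$* if each of its maps $c_T$ is a finite composite of maps carrying labels from $\Lambda_T$. An empty composite is an equivalence. By the previous paragraph, every cube has a canonical type.

A *selection* consists of $r\le n$ distinct nonempty sets $T_1,\dots,T_r$ with union $I$, together with one label from each $\Lambda_{T_\alpha}$. It is *minimal* if no proper subcollection of the sets covers $I$. Its *weight* $v$ is the number of pointed labels in it. Its *block* is
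$$W=\Sigma(Y_1\wedge\dots\wedge Y_r),$$
where $Y_\alpha$ is the pointed family of the $\alpha$th label.

**Theorem 2.** *Let $n\ge2$ and let $L$ be an acyclic class. The following are equivalent.*

(i) *The gap map of every $n$-cube of type $\Lambda$ lies in $L$.*

(ii) *Every minimal selection, with block $W$ and weight $v$, satisfies $W\in D^{n-v}L$.*

If (ii) holds, then it holds for all selections. Indeed, additional smash factors keep $W$ in the same class by Lemma 1(b), and they cannot decrease $v$.

**Corollary 3.** *Let $\mathcal X$ be a strongly cocartesian $n$-cube, $n\geq 2$, whose initial edges $f_i$ are connected. Then*
$$\operatorname{gap}\mathcal X\in\langle\Sigma(\Omega_{f_1}\wedge\dots\wedge\Omega_{f_n})\rangle,$$
*where the smash product is taken fiberwise over $X_\emptyset$.*

*Proof.* Apply the theorem in $\mathcal E_{/X_I}$, with $\Lambda_{\{i\}}=\{\Omega_{f_i}\}$ and all other $\Lambda_T$ empty. The map $X_\emptyset\to X_I$ is connected, so the diagonal into its $n$-fold fiber power is surjective. It therefore suffices to test the block along that diagonal. ∎

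To recover connectivity, suppose that $c_T$ is $m_T$-connected. Give it the pointed label $S^{m_T}$ if $m_T\ge0$, and the propositional label $\emptyset$ if $m_T=-1$. The blocks are spheres. By Lemma 1(a), the gap map has connectivity at least
$$\min\Big(\sum_\alpha(m_{T_\alpha}+1)-n\Big),$$
where the minimum is over minimal coverings of $I$. This gives Goodwillie's estimate (1992, Theorem 2.5). For a pushout square it gives the theorem of Hou (Favonia) et al.

The rest of this section proves (ii) ⇒ (i) by induction on $n$, for all $\Lambda$ and $L$ at once.

### 3.2 The Cube of Paths

Let $\mathcal X$ be strongly cocartesian, with initial edges $f_i:A\to B_i$. Define an $(n-1)$-cube $\mathcal F$ by
$$F_S=B_n\times_{X_{S\cup\{n\}}}X_S\qquad(S\subseteq\{1,\dots,n-1\}).$$
Limits commute, and the poset of nonempty such $S$ is contractible. Hence $\operatorname{gap}\mathcal F\simeq\operatorname{gap}\mathcal X$.

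Choose acyclic classes $K_i$ containing $\Delta f_i$. Put $K_T=\prod_{i\in T}K_i$, where $K_\emptyset$ is the class of all maps.

**Proposition 4.** *If $f_n$ is surjective, then $c_T\mathcal F\in K_{T\cup\{n\}}$ for every nonempty $T\subseteq\{1,\dots,n-1\}$.*

Call an $I$-cube $\mathcal Q$ *good* if $c_T\mathcal Q\in K_T$ for all $T$. Good cubes are closed under colimits. Let $\mathcal A$ be the constant cube on $A$, and let $\mathcal B_i$ be the cube $S\mapsto X_{S\cap\{i\}}$. In the ∞-topos of $I$-cubes, $\mathcal X$ is the wide pushout of the maps $\mathcal A\to\mathcal B_i$.

**Lemma 5.** *If $\mathcal Q$ is a good cube over $\mathcal B_i$, then $\mathcal Q\times_{\mathcal B_i}\mathcal A$ is good.*

*Proof.* The cogap maps at sets not containing $i$ are unchanged. Let $T=U\sqcup\{i\}$. The $T$-face of the pullback is a map of $U$-cubes, which factors as
$$Q_S\xrightarrow{\ \varphi\ }Q_S\times_{B_i}A\xrightarrow{\ \psi\ }Q_{S\cup\{i\}}\times_{B_i}A\qquad(S\subseteq U).$$
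By universality of colimits, $c_U\psi$ is a base change of $c_T\mathcal Q$, so it lies in $K_T$.

The map $\varphi$ is the product over $A$ of the cube $(Q_S)_{S\subseteq U}$ with $\Delta f_i:A\to A\times_{B_i}A$. So $c_U\varphi$ is the pushout product over $A$ of $c_U\mathcal Q$ and $\Delta f_i$. Its fibers are joins of their fibers, so it lies in $K_U\cdot K_i=K_T$. Now apply (C1). ∎

*Proof of Proposition 4.* We use the zigzag construction of Wärn (2024), with $n$ legs. Consider a diagram $(\mathcal P\to\mathcal Q_j)_j$ over $(\mathcal A\to\mathcal B_j)_j$. We can make its $i$th leg cartesian by passing to
$$\mathcal P'=\mathcal Q_i\times_{\mathcal B_i}\mathcal A,\qquad\mathcal Q_i'=\mathcal Q_i,\qquad\mathcal Q_j'=\mathcal Q_j\sqcup_{\mathcal P}\mathcal P'\quad(j\ne i).$$
This leaves the wide pushout unchanged. By Lemma 5, if all the cubes in the diagram are good, they remain so.

Start with $\mathcal Q_n=\mathcal B_n$ and all other cubes empty. The cube $\mathcal B_n$ is good, because $f_n\in K_n$ by Lemma 1(c). Apply the operation for $i=1,\dots,n,1,\dots,n,\dots$ and take the sequential colimit $(\mathcal P^\infty\to\mathcal Q_j^\infty)_j$.

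This diagram consists of good cubes, and its wide pushout is $\mathcal B_n$. Each leg was cartesian at infinitely many stages, so it is cartesian in the colimit. By descent,
$$\mathcal P^\infty\simeq\mathcal B_n\times_{\mathcal X}\mathcal A,\qquad\mathcal Q_j^\infty\simeq\mathcal B_n\times_{\mathcal X}\mathcal B_j .$$

Let $\mathcal G$ be the wide pushout of the legs with $j<n$. It is good, and universality gives
$$G_S=X_{S\cap\{n\}}\times_{X_S}X_{S\setminus\{n\}}.$$
Thus $\mathcal G$ is a map from the constant $(n-1)$-cube on $A$ to $\mathcal F$. It follows that $c_T\mathcal F=c_{T\cup\{n\}}\mathcal G\in K_{T\cup\{n\}}$ for nonempty $T$. ∎

### 3.3 Strongly Cocartesian Cubes

Assume (ii), and let $\mathcal X$ be strongly cocartesian of type $\Lambda$. The factorizations of its initial edges subdivide it into strongly cocartesian cubes. By (C2), we may assume that each $f_i$ carries a single label.

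Let $Y_i$ be the pointed family of this label, and write $p_i$ for the label when it is propositional. Let $V$ be the set of directions with pointed labels, and put $v=|V|$. Our hypothesis is
$$W=\Sigma(Y_1\wedge\dots\wedge Y_n)\in D^{n-v}L .$$
Write $Y_T$ for the smash product of the $Y_t$ with $t\in T$. If $T\cap V=\emptyset$, write $p_T$ for the join of the $p_t$, so that $Y_T\simeq\Sigma p_T$.

***At least two pointed labels.*** We may assume $n\in V$. Take $K_i=\langle Y_i\rangle$ for $i\in V$, and $K_i=\langle p_i\rangle$ otherwise. With $a(T)=|T\cap V|$, Proposition 4 gives
$$c_T\mathcal F\in K_{T\cup\{n\}}=\langle\Sigma^{a(T)}(Y_n\wedge Y_T)\rangle .$$
If $n=2$, this says that $\operatorname{gap}\mathcal X\in\langle W\rangle\subseteq L$.

Let $n\ge3$. If $a(T)\ge1$, give $c_T\mathcal F$ the pointed label $\Sigma^{a(T)-1}(Y_n\wedge Y_T)$. If $a(T)=0$, then $c_T\mathcal F\in K_T=\langle p_T\rangle$, so it carries the propositional label $p_T$ by Lemma 1(e).

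Take a selection of these labels, of weight $v'$. It covers the nonempty set $V\setminus\{n\}$, so $v'\ge1$. Therefore each of $Y_1,\dots,Y_n$ occurs in its block, which has the form $\Sigma^e(W\wedge Z)$ with
$$e=\sum_{a(T_\alpha)\ge1}(a(T_\alpha)-1)\ \ge\ v-1-v'.$$
By Lemma 1(a,b), the block lies in $D^{n-v+e}L\subseteq D^{n-1-v'}L$. The induction hypothesis gives $\operatorname{gap}\mathcal F\in L$.

***At most one pointed label.*** We may assume $V\subseteq\{n\}$. If $f_n$ is a monomorphism, then $\mathcal F$ is constant and its gap map is invertible. By (C2), we may therefore replace $f_n$ by the surjection onto its image.

Put $q=p_1*\dots*p_{n-1}$ and $P=\Delta f_n$. We claim that
$$q*P\in D^{n-2}L.\tag{1}$$
If $v=1$, then $q*f_n\in\langle q*\Sigma Y_n\rangle=\langle W\rangle\subseteq D^{n-1}L$, and Lemma 1(d) gives (1). If $v=0$, then $W=\Sigma^2(q*p_n)\in D^nL$. By Lemma 1(e), $q*p_n\in L$, and hence $q*P\in\langle q*p_n\rangle\subseteq D^{n-2}L$.

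Apply Proposition 4 with $K_i=\langle p_i\rangle$ for $i<n$ and $K_n=\langle P\rangle$. It gives $c_T\mathcal F\in\langle p_T*P\rangle$, which settles $n=2$.

For $n\ge3$, let $P'$ be the coproduct of the maps $P$ and $\Delta P$. Lemma 1(d), together with (1) and (A2), gives
$$q*P'\in D^{n-3}L,\qquad\Delta c_T\mathcal F\in\langle p_T*P'\rangle .$$
Give each $c_T\mathcal F$ its canonical labels. These lie in $\langle p_T*P'\rangle$. Take a selection of weight $v'$.

If $v'=0$, its block is $\Sigma^2s$, where $s$ is the join of the selected propositions. By (A1), $s\in\langle q*P'\rangle\subseteq L$. So the block lies in $D^{n-1}L$ by Lemma 1(e).

If $v'\ge1$, say the first label $G$ is pointed. For $\alpha>1$, the pointed family of the $\alpha$th label lies in $\langle p_{T_\alpha}\rangle$, and hence in $\langle\Sigma p_{T_\alpha}\rangle$. By Lemma 1(a,b) and (A1), the block lies in
$$\langle\Sigma(G*p_{T_2}*\dots*p_{T_r})\rangle\subseteq\langle\Sigma(q*P')\rangle\subseteq D^{n-2}L\subseteq D^{n-1-v'}L .$$

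The induction hypothesis again gives $\operatorname{gap}\mathcal F\in L$.

### 3.4 Arbitrary Cubes

It remains to see how the gap map changes when we attach a map whose support has more than one element.

**Lemma 6.** *Let $T\subseteq I$ be nonempty, and let $\mathcal Y\to\mathcal Z$ be invertible at every $S\not\supseteq T$. Let $\mathcal D$ be its restriction to the sets $S\supseteq T$, regarded as a cube of dimension $n-|T|+1$. Then $\lim_{S\ne\emptyset}Y_S\to\lim_{S\ne\emptyset}Z_S$ is a base change of $\Delta^{|T|-1}\operatorname{gap}\mathcal D$.*

*Proof.* Restrict all diagrams to the poset $\Pi$ of nonempty subsets of $I$. Write $\sigma(S)$ for the simplex with vertex set $S$. Let $R$ denote restriction to $\Pi\setminus\{T\}$ followed by right Kan extension, and put $\mathcal Y^+=\mathcal Z\times_{R\mathcal Z}R\mathcal Y$.

The sets not containing $T$ form an initial subposet of $\Pi\setminus\{T\}$. Indeed, those below a given $S\supsetneq T$ are the faces of the contractible complex $\partial\sigma(T)*\sigma(S\setminus T)$. Hence $\lim R\mathcal Y\simeq\lim R\mathcal Z$, and so $\lim\mathcal Y^+\simeq\lim\mathcal Z$.

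The map $\mathcal Y\to\mathcal Y^+$ equals $\operatorname{gap}\mathcal D$ at $T$, and is invertible elsewhere. Compute limits over $\Pi$ with the contractible weight $S\mapsto\sigma(S)$, which has one cell $\partial\sigma(S)\subset\sigma(S)$ at each $S$. This factors $\lim\mathcal Y\to\lim\mathcal Y^+$ into base changes of the maps $\Delta^{|S|-1}(Y_S\to Y_S^+)$. Only $S=T$ contributes. ∎

Now let $\mathcal X$ be any cube of type $\Lambda$, and consider its skeletal filtration. After the singleton supports have been attached, we have a strongly cocartesian cube. Its gap map lies in $L$ by Section 3.3.

Each later step $\mathcal Y\to\mathcal Z$ attaches $c_T\mathcal X$ for some $T$ with $|T|\ge2$. It composes the gap map with the map of Lemma 6. So it suffices to show that
$$\Delta^{|T|-1}\operatorname{gap}\mathcal D\in L.\tag{2}$$

Suppose $T=I$, so that $\operatorname{gap}\mathcal D=c_I\mathcal X$. Let $u$ be one of its labeled factors. If $u$ carries a pointed label $Y$, then $u\in\langle\Sigma Y\rangle\subseteq D^{n-1}L$ by (ii). If $u$ carries a propositional label $p$, then $\Sigma^2p\in D^nL$, and Lemma 1(e) applies. In both cases $\Delta u\in D^{n-2}L$. Lemma 1(c) now gives (2).

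Suppose $T\ne I$. Then $\mathcal D$ has directions $(I\setminus T)\cup\{\star\}$, and its dimension $n'=n-|T|+1$ satisfies $2\le n'<n$. An attachment with support $T'$ restricts, on the sets containing $T$, to an attachment with support $T'\setminus T$. By (C1), $\mathcal D$ has the type $\Lambda'$ given, for nonempty $U\subseteq I\setminus T$, by
$$\Lambda'_{\{\star\}}=\Lambda_T,\qquad\Lambda'_U=\bigcup_{T'\setminus T=U}\Lambda_{T'},\qquad\Lambda'_{U\cup\{\star\}}=\emptyset .$$
A selection for $\Lambda'$ must use $\{\star\}$. It therefore comes from a selection for $\Lambda$ with the same block and weight. That block lies in
$$D^{n-v}L=D^{n'-v}\big(D^{|T|-1}L\big).$$
By induction, $\operatorname{gap}\mathcal D\in D^{|T|-1}L$. This gives (2) and completes the proof of (ii) ⇒ (i).

## 4. The Converse

Assume (i), and fix a minimal selection with sets $T_\alpha$, pointed families $Y_\alpha$, block $W$ and weight $v$. Put $j=n-v$. We work in the slice over the product of the parameter objects, so that the $Y_\alpha$ become pointed objects. Forgetting the slice does not change gap or cogap maps.

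### 4.1 Construction of the Test Cube

Let $e_\alpha:E^0_\alpha\to E^1_\alpha$ be $\Sigma Y_\alpha\to1$ if the $\alpha$th label is pointed, and $1\to\Sigma Y_\alpha$ if it is propositional. In both cases $e_\alpha$ carries that label. In the second case this follows from Lemma 1(e), since $e_\alpha$ is a cobase change of $Y_\alpha\to1$.

Let $\mathcal W$ be the $r$-cube
$$R\mapsto\bigvee_{\alpha\notin R}E^0_\alpha\vee\bigvee_{\alpha\in R}E^1_\alpha .$$
Put $\rho(S)=\{\alpha:T_\alpha\subseteq S\}$ and $\mathcal X=\mathcal W\circ\rho$. This cube is obtained from a constant cube by attaching each $e_\alpha$ with support $T_\alpha$. So it has type $\Lambda$, and $\operatorname{gap}\mathcal X\in L$.

***The gap map.*** We claim that
$$\operatorname{gap}\mathcal X\simeq\Delta^{n-r}\operatorname{gap}\mathcal W.\tag{3}$$
The target of $\operatorname{gap}\mathcal X$ is the limit of $\mathcal W$ weighted by $R\mapsto C_R$, where $C_R$ is the simplicial complex of nonempty $S$ with $\rho(S)\subseteq R$.

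By minimality, each $T_\alpha$ has an element $t_\alpha$ lying in no other $T_\beta$. If $\alpha\in R$, then $C_R$ is a cone with apex $t_\alpha$. So the weight is contractible except for $C=C_\emptyset$. If we write $\operatorname{gap}\mathcal W$ as $A\to P$, it follows that $\operatorname{gap}\mathcal X$ is $A\to A^C\times_{P^C}P$.

It remains to show that $C\simeq S^{n-r-1}$. Let $B=I\setminus\{t_1,\dots,t_r\}$. Sending every $t_\alpha$ to a single new vertex $t$ defines a simplicial map $C\to\partial\sigma(B\cup\{t\})$. Every nonempty subset of $B$ is a face of $C$. To a subset $B'\subsetneq B$ one may add exactly those $t_\alpha$ for which $T_\alpha\cap B\not\subseteq B'$, in any combination. There is at least one such $t_\alpha$, because the $T_\alpha$ cover $B$. The preimage of every point is therefore a simplex, and the map is an equivalence. This proves (3).

***The total fiber.*** Let $\mathcal W^0$ be the version of $\mathcal W$ in which every $e_\alpha$ is $\Sigma Y_\alpha\to1$. Let $\Theta$ be its total fiber, that is, the fiber of its gap map at the base point. We claim that $W$ is a pointed retract of $\Theta$.

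This is clear for $r=1$. For $r\geq 2$, universality of colimits identifies the fiber in direction $r$ as
$$N(Y_1,\dots,Y_{r-1})=\Sigma Y_r\wedge\Big(\Omega\bigvee_{\alpha<r}\Sigma Y_\alpha\Big)_+ .$$
We use three retractions, familiar from the Hilton–Milnor theorem:

- $\prod_{\alpha<r}\Omega\Sigma Y_\alpha$ is a retract of $\Omega\bigvee_{\alpha<r}\Sigma Y_\alpha$, by multiplying loops in order.
- $\Sigma H$ is a retract of $\Sigma(H_+)\simeq\Sigma H\vee S^1$, for pointed $H$.
- $\Sigma Y$ is a retract of $\Sigma\Omega\Sigma Y$.

Applying the last two to one factor at a time shows that $W$ is a retract of $N(Y_1,\dots,Y_{r-1})$, naturally in these pointed objects. Evaluate this retraction on the $(r-1)$-cube that collapses $Y_\alpha$ in direction $\alpha$. The total fiber for $N$ is $\Theta$. The retract is $W$ at the initial vertex and a point elsewhere, so its total fiber is $W$. This proves the claim.

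### 4.2 Recovering the Block

By (3), we pass from $\operatorname{gap}\mathcal W^0$ to $\operatorname{gap}\mathcal X$ by $j$ operations. First we replace a collapse by its section in $r-v$ directions. Then we take $n-r$ diagonals.

Each operation turns a pointed map with fiber $H$ into a pointed map that has $1\to H$ as a base change, and hence has fiber $\Omega H$. For the diagonal this is immediate. For the first operation, apply (C2) to the section followed by the collapse: the new gap map is a section of a base change of the old one.

If $j=0$, we conclude that $\Theta\in L$, and so $W\in L$. If $j\ge1$, then $1\to\Omega^{j-1}\Theta$ lies in $L$, and so does its retract $1\to\Omega^{j-1}W$. Since $W$ is connected, $\Delta^jW$ is locally a base change of this last map. In either case, $\Delta^jW\in L$.

Replacing $Y_1$ by $\Sigma^iY_1$ in the definition of $e_1$ still gives a cube of type $\Lambda$. So $\Delta^j\Sigma^iW\in L$ for all $i\ge0$. The next lemma finishes the proof of Theorem 2.

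**Lemma 7.** *Let $W=\Sigma Z$ with $Z$ pointed. If $\Delta^j\Sigma^iW\in L$ for all $i\ge0$, then $W\in D^jL$.*

*Proof.* Assume $j\ge1$. The images of the maps $\Delta^j\Sigma^iW$ generate an acyclic class $M$, and $M\subseteq L$ by Lemma 1(a). Pass to the localization at $M$ given by (A5). There these maps are surjective, so $\pi_{j-1}\Sigma^iW$ is trivial for all $i$.

We show that $W$ is $(j-1)$-connected in this localization. It is connected. If $j\ge2$, then $\pi_{j-1}\Sigma^{j-1}Z$ is the free group, or the free abelian group, on the pointed set $\pi_0Z$. So $Z$ is connected and $W$ is simply connected. Inductively, for $2\le c\le j-1$, the Freudenthal theorem gives $\pi_cW\cong\pi_{j-1}\Sigma^{j-1-c}W=0$.

Thus, for $k\le j$, the map $\Delta^kW$ becomes surjective in the localization. Equivalently, its image lies in $M$.

Now use descending induction on $k$, starting from $\Delta^jW\in L$. If $\Delta^{k+1}W\in L$, then the surjective part of $\Delta^kW$ lies in $L$ by Lemma 1(c). Its image also lies in $L$, so $\Delta^kW\in L$. ∎

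## 5. Cellularity

In this section $\mathcal E$ is the ∞-topos of spaces. A pointed space is *$W$-cellular* if it can be built from $W$ by pointed colimits. This implies membership in $\langle W\rangle$, and is in general stronger.

We use the following facts from Farjoun (1996). The $W$-cellular spaces include every $W\wedge Z$ and are closed under retracts. Every pointed space $X$ receives a map $CW_WX\to X$ from a $W$-cellular space that induces an equivalence on $\mathrm{Map}_*(W,-)$. We also use the theorem of Ganea (1965): for a fiber sequence $F\to E\to B$, the map $E\cup CF\to B$ has fiber $F*\Omega B$.

**Theorem 8.** *Let $\mathcal X$ be a strongly cocartesian $n$-cube of pointed connected spaces, $n\ge2$, whose initial edges $A\to B_i$ have connected fibers $F_i$. Then its total fiber $\Theta$ is cellular with respect to $W=\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n)$.*

We compare $\mathcal X$ with the cube $\mathcal X'$ given by $X'_S=A\vee\bigvee_{i\notin S}F_i$ and collapse maps. Let $\Theta'$ be its total fiber. Both $\Theta$ and $\Theta'$ are connected, by Corollary 3.

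***The comparison map.*** The fiber inclusions $F_i\to A$, with their null-homotopies in $B_i$, define a map $\mathcal X'\to\mathcal X$. Regard it as an $(n+1)$-cube. Its cogap maps at nonempty sets are invertible, with the following exceptions.

- At $\{i\}$ it is a cobase change of $F_i\to1$. It carries the pointed label $\Omega F_i$.
- At $\{\star\}$ it is a retraction between connected spaces, so it is connected. It carries the pointed label $S^0$.
- At $\{i,\star\}$ it is $A\cup CF_i\to B_i$, with fiber $F_i*\Omega B_i\in\langle\Sigma F_i\rangle\subseteq\langle\Sigma^2\Omega F_i\rangle$. It carries the pointed label $\Sigma\Omega F_i$.

A selection has $n$ or $n+1$ members. With $n+1$ members, its block has the form $W\wedge Z$ and lies in $\langle W\rangle$. With $n$ members, it uses some $\{i,\star\}$, so its block has the form $\Sigma W\wedge Z$ and lies in $D\langle W\rangle$. By Theorem 2, the total fiber of the $(n+1)$-cube lies in $\langle W\rangle$. That is, $\Theta'\to\Theta$ lies in $\langle W\rangle$.

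***The wedge cube.*** We show that $\Sigma\Omega\Theta'$ is $W$-cellular. Let $\Gamma_0,\Gamma_1,\dots,\Gamma_n$ be the Kan loop groups of reduced simplicial models of $A,F_1,\dots,F_n$. Let $\Gamma$ be their free product. For $1\le i\le n$, let $r_i$ be the endomorphism that kills $\Gamma_i$ and fixes the other factors. The $r_i$ are commuting idempotents, so $\Omega\Theta'$ is modeled by $N=\bigcap_i\ker r_i$.

Put $d_i(x)=x\,r_i(x)^{-1}$. This simplicial map commutes with every $r_k$, and both $r_id_i$ and $d_ir_i$ are constant at 1. So $d_1\circ\dots\circ d_n$ is a retraction of $\Gamma$ onto $N$, and it is constant on $\partial\Gamma=\bigcup_ir_i\Gamma$. Hence $N$ is a retract of the pointed simplicial set $\Gamma/\partial\Gamma$.

Filter $\Gamma/\partial\Gamma$ by the length of reduced words. Stage $m$ attaches products $\Gamma_{i_1}\times\dots\times\Gamma_{i_m}$ along their fat wedges. Here adjacent indices differ, and each of $1,\dots,n$ occurs. After one suspension, the fat wedge is a wedge summand of the product, with complement $\Sigma(\Gamma_{i_1}\wedge\dots\wedge\Gamma_{i_m})$. So $\Sigma(\Gamma/\partial\Gamma)$ is a wedge of spaces of the form $W\wedge Z$. Its retract $\Sigma N$ is therefore $W$-cellular.

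***Lifting.*** By Ganea's theorem, $\Sigma\Omega\Theta'\to\Theta'$ has fiber $\Omega\Theta'*\Omega\Theta'\in\langle\Sigma\Omega\Theta'\rangle\subseteq\langle W\rangle$. So the composite $h:\Sigma\Omega\Theta'\to\Theta$ lies in $\langle W\rangle$.

The source of $h$ is cellular, so $h$ lifts through $\varepsilon:CW_W\Theta\to\Theta$. Since $h$ is surjective on $\pi_1$, so is $\varepsilon$. The fiber of $\varepsilon$ is therefore connected. Its space of pointed maps from $W$ is contractible, so it is $W$-null. Hence $\varepsilon$ is right orthogonal to $h$, which provides a pointed section of $\varepsilon$. Thus $\Theta$ is a retract of $CW_W\Theta$, and Theorem 8 follows. ∎

## 6. Conclusion

Theorem 2 determines the smallest acyclic class containing the gap maps of all cubes of a given type. Its hypothesis looks different from that of Anel et al. (2020), who require only that the join of $\Delta f_1$ and $\Delta f_2$, taken over the initial vertex, lie in $L$. Two examples explain why.

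First, for $n=3$ it is not enough that $\Delta f_1*\Delta f_2*\Delta f_3\in DL$, although this condition gives the right connectivity. Take the pointed labels $Y,S^0,S^0$ and $L=\langle\Omega\Sigma^2Y\rangle$. For every strongly cocartesian cube of this type, the join lies in $\langle\Sigma^2Y\rangle\subseteq DL$. If that sufficed, Theorem 2 would give $\Sigma Y\in L$.

Now let $\mathcal E$ consist of the functors from finite pointed sets to spaces, and let $Y$ be the inclusion. Pointed maps $\Omega\Sigma^2Y\to\Sigma Y$ are homomorphisms from the free abelian group on $Y$ to the free group on $Y$. At a stage $Y_0$, such a homomorphism is determined by a word $w(y)$ in $Y_0$ and a new letter $y$. For two new letters, $w(y)$ and $w(y')$ commute, so $w$ does not involve $y$. Sending $y$ to the base point then gives $w=1$. Thus $\Sigma Y$ is $\Omega\Sigma^2Y$-null. It is not contractible, so it does not lie in $L$.

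Second, we can take all factors over the terminal vertex by slicing, and over the initial vertex when the edges are connected. For squares with disconnected fibers, the version of Anel et al. over the initial vertex is finer than ours. This refinement fails for cubes. Let $A=S^1\sqcup S^1$. Let $f_1$ and $f_2$ collapse the first and second circle respectively, and let $f_3$ be the map $A\to S^1\vee S^1$. At each point of $A$, one of $f_1,f_2$ has contractible fiber, so every block formed over $A$ is contractible. But the gap map is
$$A\to A\times_{S^1\times S^1}(S^1\vee S^1),$$
which is a section of a map with noncontractible fibers, and so is not an equivalence.

The estimate uses only finite limits, finite and sequential colimits, and descent. It would be interesting to mechanize it in homotopy type theory for a fixed $n$, beginning with $n=3$.

## References

M. Anel, G. Biedermann, E. Finster, and A. Joyal. A generalized Blakers–Massey theorem. *J. Topol.* 13:1521–1553, 2020.

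M. Anel, G. Biedermann, E. Finster, and A. Joyal. Left-exact localizations of ∞-topoi I: Higher sheaves. *Adv. Math.* 400, 2022.

M. Anel, G. Biedermann, E. Finster, and A. Joyal. Left-exact localizations of ∞-topoi III: The acyclic product. arXiv:2308.15573, 2023.

M. G. Barratt and J. H. C. Whitehead. The first nonvanishing group of an (n+1)-ad. *Proc. London Math. Soc.* 6, 1956.

W. Chachólski, J. Scherer, and K. Werndli. Homotopy excision and cellularity. *Ann. Inst. Fourier* 66:2641–2665, 2016.

G. Ellis and R. Steiner. Higher-dimensional crossed modules and the homotopy groups of (n+1)-ads. *J. Pure Appl. Algebra* 46, 1987.

E. Dror Farjoun. *Cellular Spaces, Null Spaces and Homotopy Localization.* Lecture Notes in Math. 1622, 1996.

T. Ganea. A generalization of the homology and homotopy suspension. *Comment. Math. Helv.* 39:295–322, 1965.

T. Goodwillie. Calculus II: Analytic functors. *K-Theory* 5, 1992.

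K.-B. Hou (Favonia), E. Finster, D. R. Licata, and P. L. Lumsdaine. A mechanization of the Blakers–Massey connectivity theorem in homotopy type theory. *LICS*, 565–574, 2016.

B. Munson. A purely homotopy-theoretic proof of the Blakers–Massey theorem for n-cubes. arXiv:1205.6668, 2012.

E. Rijke, M. Shulman, and B. Spitters. Modalities in homotopy type theory. *Log. Methods Comput. Sci.* 16, 2020.

D. Wärn. Path spaces of pushouts. arXiv:2402.12339, 2024.

K. Werndli. Cubical acyclic homotopy excision. arXiv:1608.08037, 2016a.

K. Werndli. *Cellular Homotopy Excision.* PhD thesis, EPFL, 2016b.
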